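# Killing-Yano tensors and special holonomy: the complete list

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lists of Papadopoulos and Santillán decide when the invariant forms of a $G$ structure are Killing-Yano, and leave open whether the same metrics carry other Killing-Yano tensors. Here all Killing-Yano tensors of rank $p\ge2$ are determined for the non-generic irreducible holonomy groups, apart from an exception of Taub-NUT type, and for Sasakian, six-dimensional nearly Kähler and nearly parallel $G_2$ structures. The arguments are local, so compactness is not needed. In particular, we prove the conjecture of Naveira and Semmelmann that the fundamental form is the only Killing-Yano 2-form, up to scale, on a compact strict nearly Kähler 6-manifold other than the round sphere.

## 1 Introduction

A $p$-form $\sigma$ on a connected Riemannian manifold $(M^n,g)$ is a Killing-Yano tensor when
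$$\nabla_X\sigma=\iota_X\tau,\qquad \tau=\tfrac1{p+1}\,d\sigma. \tag{1}$$
Solutions give constants of geodesic motion, and those of rank two generate exotic supersymmetries of the spinning particle [1]. Papadopoulos [2] determined, for the Berger groups, when an invariant form of a $G$ structure solves (1). Santillán [3] recovered that list and added further structures. He stressed that such lists do not exclude solutions other than the invariant forms.

Those other solutions have been studied mainly on compact manifolds. For $p\ge2$ they are parallel if the manifold is Kähler [4], quaternion Kähler [5], of holonomy $G_2$ or $Spin(7)$ [6], or irreducible symmetric of non-constant curvature [7]. Without compactness this fails on cones and on the Taub-NUT space [8]. Local results are known for hyperkähler 4-manifolds [9] and for conformal Killing forms of middle degree on Kähler manifolds [10].

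The main non-parallel examples in [2, 3] are the Sasakian, nearly Kähler and nearly parallel $G_2$ manifolds. Semmelmann [11] classified the *special* solutions, which are those coming from parallel forms on the metric cone. As reported in [12], he also showed that compact Sasaki-Einstein manifolds have no others. Naveira and Semmelmann [12] settled rank three on compact nearly Kähler 6-manifolds and conjectured the answer in rank two, where invariant forms on the flag manifold had been treated in [13]. Sasakian manifolds are also the subject of the thesis [14]. We have not consulted it, and claim no priority where it overlaps with the Sasakian case below.

We prove three statements about a Killing-Yano tensor $\sigma$ of rank $p\ge2$. Holonomy means restricted holonomy, and completeness is assumed only where stated. We call a case *exceptional* if $p=2$ and some open subset of $M$ has a non-flat hyperkähler 4-manifold as a Riemannian factor.

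**(A)** *If the holonomy is contained in $U(n/2)$, $G_2$ or $Spin(7)$, then $d\sigma$ is parallel, unless the case is exceptional.*

**(B)** *Let the holonomy be irreducible and different from $SO(n)$, and let the case be non-exceptional. Then either $\sigma$ is parallel, or there is a vector field $\xi$ with $\nabla\xi=\mathrm{Id}$ and $\sigma=\iota_\xi\tau+\sigma_0$ with $\tau$ and $\sigma_0$ parallel. If $M$ is complete, $\sigma$ is parallel.*

**(C)** *On a Sasakian manifold, a strict nearly Kähler 6-manifold or a nearly parallel $G_2$ manifold, $\sigma$ is always special.*

Taub-NUT shows that the exception is necessary. In (B) it cannot occur when $n>4$ and $g$ is analytic, which covers all Einstein metrics.

Section 2 collects the curvature identities that follow from (1). Section 3 goes through the holonomy groups and proves (A) and (B). Section 4 proves (C) and gives the explicit list. Section 5 discusses consequences and limitations.

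## 2 Killing-Yano tensors and curvature

### 2.1 The integrability conditions

Let $V=T_xM$, with orthonormal basis $e_i$. Write $\varepsilon_i,\iota_i$ for exterior and interior multiplication by $e_i$. Two-forms are identified with skew endomorphisms by $\alpha(X,Y)=\langle\alpha X,Y\rangle$ and act on tensors as derivations. All tensors, including the metric, are extended complex linearly. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_{ij}=R(e_i,e_j)$ and $R_{ijkl}=\langle R_{ij}e_k,e_l\rangle$.

The tensor we want to show vanishes is $\beta_X=\nabla_X\tau$. Differentiating (1) and using $d\tau=0$ gives
$$\gamma(X,Y):=R(X,Y)\sigma=\iota_Y\beta_X-\iota_X\beta_Y,\qquad \sum_i\varepsilon_i\beta_i=0. \tag{2}$$
Wedging, and then applying the first Bianchi identity, gives the known prolongation [11]
$$p\,\beta_i=\sum_j\varepsilon_j\gamma_{ij}=\sum_k R_{ik}\wedge\iota_k\sigma. \tag{3}$$
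If the curvature annihilates a tensor field $\chi$ on an open set, the second Bianchi identity gives
$$R(X,Y)\nabla_Z\chi+R(Y,Z)\nabla_X\chi+R(Z,X)\nabla_Y\chi=0. \tag{4}$$

Two elementary facts will be used repeatedly.

**(F1)** A trilinear expression that is symmetric in its first two arguments and skew in its last two is zero.

**(F2)** If $\alpha$ is linear, $D$ is an isomorphism between spaces of dimension at least three, and $\alpha(Y)\wedge DZ=\alpha(Z)\wedge DY$ for all $Y,Z$, then $\alpha=0$.

For (F2) take $D=1$. Then $\alpha(Y)$ lies in every plane through $Y$, so $\alpha$ is a scalar, and the equation makes this scalar zero.

### 2.2 Splitting of the curvature

Let $\mathfrak k$ be the Lie algebra generated by the $R(X,Y)$ at the single point $x$. It may be smaller than the holonomy algebra, and this is the main difficulty of the local problem. Following Szabó [15], decompose
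$$V=V_0\oplus V_1\oplus\dots\oplus V_r,$$
where $\mathfrak k$ annihilates $V_0$ and acts irreducibly on the other summands. For an invariant subspace $A$, the symmetries of $R$ give $R(A,A^\perp)=0$ and $R(A,A)A^\perp=0$. Hence $\mathfrak k=\bigoplus\mathfrak k_i$, with $\mathfrak k_i$ acting only on $V_i$. These objects are smooth bundles on an open dense set. We work there and pass to smaller dense sets when convenient, which is harmless because $\beta$ is continuous.

For $X\in A$ and $Y\in A^\perp$, (2) gives $\iota_X\beta_Y=\iota_Y\beta_X$. Summing over a basis of $A$,
$$\sum_a\varepsilon_a\iota_a\beta_Y=-\iota_Y\sum_a\varepsilon_a\beta_a=0$$
by (3) and the first Bianchi identity. So $\beta_Y$ has no index in $A$. Also $\beta_Y=0$ for $Y\in V_0$ by (3). Therefore
$$\beta=\sum_{i\ge1}\beta^{(i)},\qquad \beta^{(i)}\in V_i\otimes\Lambda^{p+1}V_i, \tag{5}$$
and (2) and (3) hold on each $V_i$ separately.

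### 2.3 Complex structures commuting with the curvature

Let $I$ be an orthogonal complex structure on $V$ or on $V_1$ that commutes with $\mathfrak k$. It need not be parallel. Let $U$ be its space of $(1,0)$ vectors.

For $X,Y\in U$ we have $R(X,Y)=0$, so $\iota_Y\beta_X$ is symmetric in $X,Y$. By (F1), $\beta_X\in\Lambda^{1,p}\oplus\Lambda^{0,p+1}$. Since $p\ge2$, the $(1,p+1)$ part of $\sum\varepsilon_i\beta_i=0$ removes the second summand. Thus
$$\beta_X\in\Lambda^{1,p}\quad(X\in U),\qquad \mathfrak k\cdot\sigma^{0,p}=0, \tag{6}$$
where the second statement follows from the first and (2).

By Simons' theorem [16], $\mathfrak k_1$ is either transitive on the unit sphere of $V_1$ or the isotropy algebra of a symmetric space. In the second case the space is Hermitian and $I\in\mathfrak k_1$. From the list of transitive groups we conclude that *either $\mathfrak k_1$ contains $I$, or it is $\mathfrak{su}(m)$ or $\mathfrak{sp}(m/2)$, where $\dim V_1=2m$.*

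### 2.4 Tensors of rank two

For $p=2$, (2) implies $\gamma(X,Y)(Z,W)=-\gamma(Z,W)(X,Y)$. As $\gamma(X,Y)=[R(X,Y),\sigma]$, this is the familiar condition
$$\sigma\cdot R=0. \tag{7}$$
So $\sigma$ normalizes $\mathfrak k$ and preserves each $V_i$.

The same antisymmetry shows that $\gamma(X,Y)$ lies in any parallel subalgebra $\mathfrak h$ containing the curvature. Hence *$\mathfrak k$ annihilates the component $\sigma_\perp$ of $\sigma$ orthogonal to $\mathfrak h$.* A theorem of Nagy [17, Theorem 3.1] says that if $\mathfrak h\subsetneq\mathfrak{so}(V)$ is irreducible and $V$ is not its adjoint representation, then a 3-form with all $\iota_X\tau\in\mathfrak h$ is zero. For such $\mathfrak h$, *if $\sigma_\perp=0$ on an open set, then $\tau=0$ there.*

In the setting of section 2.3, define a Hermitian operator $\rho$ on $U\otimes U$ by
$$\langle\rho(X\otimes Z),\bar Y\otimes\bar W\rangle=R(X,\bar Y,Z,\bar W).$$
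It vanishes on $\Lambda^2U$. If $b$ is the $U\to U$ block of $\sigma$, then (3) reads
$$2\beta_{\bar X}(Z,W,\bar Y)=\langle\rho(bZ\otimes W-Z\otimes bW),\bar X\otimes\bar Y\rangle. \tag{8}$$
So $\beta$ vanishes on this factor exactly when $b$ belongs to
$$\mathcal J=\{L\in\mathrm{End}\,U:\ \rho(L\otimes1)=\rho(1\otimes L)\}.$$
This space contains all polynomials in any one of its elements, and $[b,\mathcal J]\subset\mathcal J$ whenever $\sigma$ commutes with $I$.

Finally, let $\pi$ be the projection onto $V_1$, let $\bar\nabla=\pi\nabla$, and let $\sigma_1,\tau_1$ be the restrictions of $\sigma,\tau$ to $V_1$. For $\xi\perp V_1$ define endomorphisms of $V_1$ by
$$C_\xi X=-\pi\nabla_X\xi,\qquad T_\xi=(\iota_\xi\tau)|_{V_1}.$$
Apply (4) to $\chi=\pi$, with $X,Y\in V_1$ and $Z=\xi$. The off-diagonal tensor $\nabla_\xi\pi$ then commutes with $\mathfrak k_1$, so it vanishes. Consequently *$V_1$ is parallel if all $C_\xi$ vanish.* For $X,Y,Z\in V_1$, (4) and the second Bianchi identity give, on $V_1$,
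$$\sum_{\rm cyc}R(X,Y)C_\xi Z=0,\qquad(\nabla_\xi R)(X,Y)=R(C_\xi X,Y)+R(X,C_\xi Y). \tag{9}$$
In particular $\nabla_\xi$ preserves $\mathfrak k_1$, so $T_\xi=\nabla_\xi\sigma_1$ normalizes $\mathfrak k_1$. Expanding $\tau(X,\xi,Y)=\langle(\nabla_X\sigma)\xi,Y\rangle$ and $\nabla_X\tau$ gives
$$T_\xi=C_{\sigma\xi}-\sigma_1C_\xi,\qquad \beta^{(1)}_X=\bar\nabla_X\tau_1-\sum_\alpha C_{\xi_\alpha}X\wedge T_{\xi_\alpha}, \tag{10}$$
where $\xi_\alpha$ is an orthonormal basis of $V_1^\perp$.

## 3 Killing-Yano tensors and special holonomy

### 3.1 Kähler, Calabi-Yau and hyperkähler structures

Let $I$ be a parallel complex structure, and put $U=V_1^{1,0}$ and $m=\dim U$.

#### 3.1.1 Rank at least three

Suppose first that $\mathfrak k_1$ fixes no non-zero $(0,j)$-form on $V_1$ with $1\le j\le p$. This is an open condition, and by (6) it makes $\sigma^{0,p}$ a local section of $\Lambda^pV_1^\perp$. The second derivative of such a section has at most two indices in $V_1$. But for $X,Y\in U$ we have $\nabla^2_{X,Y}\sigma^{0,p}=\iota_Y\beta_X\in\Lambda^pV_1$. Hence $\beta^{(1)}=0$.

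If $p>m$, then $\beta^{(1)}=0$ by (6). By section 2.3, two cases remain.

If $\mathfrak k_1=\mathfrak{sp}(m/2)$, then (6) holds for a whole sphere of complex structures. So $\beta_X$ generates an $\mathfrak{sp}(1)$-module whose only weights are $\pm(p-1)$. As $p-1\ge2$, this module is zero.

If $\mathfrak k_1=\mathfrak{su}(m)$ and $p=m$, use the complex volume form to identify $\sigma_1^{1,m-1}$ with a bilinear form $h$ on $U$, and $\beta^{(1)}$ with a symmetric bilinear form $B$. Equation (2) becomes
$$-h(R(X,\bar Y)Z,W)-h(Z,R(X,\bar Y)W)=B(X,Z)\langle\bar Y,W\rangle.$$
Antisymmetrize in $Z,W$ and contract $\bar Y$ with $W$. The left side vanishes by the Kähler symmetries and Ricci flatness, leaving $(m-1)B=0$.

Thus $\beta=0$ whenever $p\ge3$.

#### 3.1.2 Rank two, complex factors

Let $p=2$, and suppose that $\sigma_1=b$ commutes with $I$ on an open set. Then every $\iota_X\tau_1=\bar\nabla_X\sigma_1$ has type $(1,1)$, which forces $\tau_1=0$. The $T_\xi$ also commute with $I$.

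For $\xi\perp V_1$ of type $(1,0)$, $C_\xi$ takes values in $U$. Let $L_\xi,F_\xi,P_\xi$ be the restrictions to $U$ of $C_\xi,T_\xi,T_{\bar\xi}$. Equations (9) and (10) give
$$L_\xi\in\mathcal J,\qquad F_\xi=L_{(\sigma\xi)^{1,0}}-bL_\xi,\qquad P_\xi=-F_\xi^*=L_{(\sigma\bar\xi)^{1,0}},\qquad \nabla_{\bar\xi}\rho=(L_\xi^*\otimes1)\rho. \tag{11}$$

Write $P=P_\xi$. By (7), $\rho$ commutes with $b\otimes1+1\otimes b$. Differentiate this along $\bar\xi$ and restrict to $\ker\rho$, on which $\nabla_{\bar\xi}\rho$ vanishes. The result is that $\rho(P\otimes1+1\otimes P)=2\rho(P\otimes1)$ vanishes on $\ker\rho$. Hence, for every $L\in\mathcal J$,
$$0=\rho(P\otimes1)(L\otimes1-1\otimes L)=\rho([P,L]\otimes1).$$
The curvature annihilates no non-zero vector of $V_1$, so $P$ commutes with all of $\mathcal J$.

By (11), $[P,P^*]=[P,b]L_\xi$. This is a product of elements of $\mathcal J$, so it commutes with $P$. Therefore $\mathrm{tr}\,[P,P^*]^2=0$ and $P$ is normal. So $F_\xi$ is a polynomial in $P$, and the span $\mathcal F$ of the $F_\xi$ is a commutative subspace of $\mathcal J$.

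Take a unitary basis $\xi_\alpha$ of $(V_1^\perp)^{1,0}$ and set $\mathcal A=\sum L_{\xi_\alpha}^*\otimes F_{\xi_\alpha}$. The second equation in (10) is
$$\beta_{\bar X}(Z,W,\bar Y)=-\langle\mathcal A(Z\otimes W-W\otimes Z),\bar X\otimes\bar Y\rangle.$$
By (11), $F_{\xi_\alpha}=-\sum_\nu\sigma(\xi_\alpha,\xi_\nu)L_{\xi_\nu}^*$. So $\mathcal A$ is skew in its two factors and lies in $\Lambda^2\mathcal F$. But $\rho(F\otimes F')=\rho(F'F\otimes1)$ is symmetric in $F,F'\in\mathcal F$, so $\rho\mathcal A=0$.

The vector $\mathcal A(Z\otimes W-W\otimes Z)$ thus lies in $\ker\rho$, and by (8) it also lies in $\mathrm{Im}\,\rho$. As $\rho$ is Hermitian, $\beta^{(1)}=0$.

#### 3.1.3 Rank two, quaternionic factors

Now suppose $\Omega=\sigma_1^{2,0}\ne0$. By (6) and Schur's lemma, $\Omega$ is non-degenerate and the commutant of $\mathfrak k_1$ is $\mathbb H=\mathrm{span}(I_0,I_1,I_2,I_3)$, with $I_0=1$ and $I_1=I$. By section 2.3, $\mathfrak k_1=\mathfrak{sp}(m/2)$. Both $\sigma_1$ and $T_\xi$ lie in the normalizer $\mathfrak k_1\oplus\mathrm{Im}\,\mathbb H$. Write $\sigma_1=s+u$ accordingly, and assume $\beta^{(1)}\neq0$.

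The next two paragraphs do not use $\nabla I=0$. Let $\mathcal C$ be the space of endomorphisms satisfying the first equation in (9). It is an $\mathbb H$-bimodule, stable under $\mathrm{ad}\,s$. So $\mathcal C=\bigoplus I_\mu\mathcal Z$, where $\mathcal Z\subset\mathcal C$ consists of the elements commuting with $\mathbb H$. The form
$$\varphi(X,Y,Z,W)=R(X,I_2Y,Z,I_2W)$$
on $U$ is totally symmetric, and $z\in\mathcal Z$ means that $z$ can be moved freely between its arguments. Equation (8) becomes
$$2\beta_{I_2X}(Z,W,I_2Y)=\varphi(sZ,W,X,Y)-\varphi(Z,sW,X,Y). \tag{12}$$

The subspace $\mathcal N=\{X\in V_1:\beta_X=0\}$ is proper and invariant under $\mathbb H$ and $s$. If $z$ and $sz$ lie in $\mathcal Z$, then so does $zs=sz-[s,z]$, and replacing $X$ by $zX$ in (12) shows that $\mathrm{Im}\,z\subset\mathcal N$. Write $C_\xi=\sum I_\mu C_\xi^\mu$. For $\mu=1,2,3$ the $I_\mu$ component of $T_\xi$ is a scalar, so (10) gives
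$$sC_\xi^\mu\in\mathcal Z,\qquad \mathrm{Im}\,C_\xi^\mu\subset\mathcal N\qquad(\mu=1,2,3). \tag{13}$$

Since $I$ is parallel, $C_{I\xi}=IC_\xi$, so (13) holds for $\mu=0$ too. If $\dim V_1=4$, then $\mathcal N=0$, so $V_1$ is parallel. This is the exceptional case.

Let $\dim V_1\ge8$. By (10), $T_\xi$ lies in $\mathcal C$ and has image in $\mathcal N$. Being skew, it vanishes on the quaternionic subspace $\mathcal N^\perp\ne0$. So it has no $\mathrm{Im}\,\mathbb H$ part and lies in $\mathcal Z$. Then $\varphi(\mathrm{Im}\,T_\xi,\ker T_\xi,\cdot,\cdot)=0$, and irreducibility gives $T_\xi=0$.

It remains to compute $\tau_1$. By (6), $\tau^{3,0}$ is parallel, and $\mathfrak{sp}(m/2)$ has no invariant 3-form. Hence $\tau_1^{3,0}=0$, so $\bar\nabla_X\Omega=0$ for $X\in U$. Define $t(X,Y)\in U$ by $\langle t(X,Y),\bar Z\rangle=\tau_1(X,Y,\bar Z)$. The $(1,1)$ part of $\sigma_1$ maps $\Omega$ to a multiple of itself. Differentiating this along $X\in U$ gives a 1-form $\theta$ with
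$$\Omega(t(X,Y),Z)+\Omega(Y,t(X,Z))=2\theta(X)\Omega(Y,Z).$$
By (F1) the solution is unique. It is
$$t(X,Y)=\theta(X)Y-\theta(Y)X-\Omega(X,Y)v,\qquad\Omega(v,\cdot)=\theta.$$
Equation (4) for $\chi=\sigma^{2,0}$ now says that $(R(X,\bar Y)\theta)\wedge\bar Z^\flat$ is symmetric in $\bar Y,\bar Z$. By (F2), $\mathfrak k_1$ annihilates $\theta$, so $\theta=0$ and $\tau_1=0$. Then (10) gives $\beta^{(1)}=0$, a contradiction.

This proves (A) for Kähler metrics.

### 3.2 Quaternion Kähler structures and symmetric spaces

Let $M$ be quaternion Kähler, with $n\ge8$ and non-zero scalar curvature. The curvature operator is a non-zero scalar on $\mathfrak{sp}(1)$ and vanishes on the complement of $\mathfrak h=\mathfrak{sp}(n/4)\oplus\mathfrak{sp}(1)$ [18, Chapter 14].

If $p=2$, then $\sigma_\perp$ commutes with $\mathfrak{sp}(1)\subset\mathfrak k$, so it vanishes. By section 2.4, $\tau=0$.

Let $p\ge3$, and fix any compatible complex structure $I$. For $X,Y$ of type $(1,0)$ we have $R(X,Y)=\Omega(X,Y)\nu$. Here $\Omega$ is non-degenerate and $\nu:\Lambda^{a,b}\to\Lambda^{a-1,b+1}$ is the lowering operator of $\mathfrak{sp}(1)$, which is injective for $a>b$. Equation (2) gives $\iota_X\iota_Y\gamma(X,Y)=0$, hence $\iota_X\iota_Y\nu\sigma=0$. So $\sigma^{a,b}=0$ whenever $a\ge3$ and $a>b$. Imposed for all $I$, this condition defines a parallel subbundle, so every $\iota_X\tau$ satisfies it too.

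For $p\ge4$, every $\iota_X\tau$ therefore has type $(p/2,p/2)$, which forces $\tau=0$.

For $p=3$, $\tau$ has type $(2,2)$ for all $I$, and hence so has each $\beta_X$. The $(3,2)$ part of $d\tau=0$, combined with (2), gives $\Omega\wedge(\nu\sigma)^{1,2}=0$. Since $n\ge8$, this implies $\sigma^{2,1}=0$, so $\sigma=0$.

Now let $M$ be irreducible and locally symmetric, of non-constant curvature. By (1) and (3), $(\sigma,\tau)$ is parallel for a connection $\nabla+A$ with $\nabla A=0$. Local solutions correspond to the largest $A$-invariant subspace annihilated by all $R(X,Y)+[A_X,A_Y]$. The substitution $R\to-R$, $\tau\to i\tau$ identifies these subspaces, after complexification, for a space and its dual. So we may assume $M$ compact and simply connected. By [7, Theorem 1.1], a non-parallel solution then requires a round sphere factor.

Thus $\sigma$ is parallel in both cases.

### 3.3 $Spin(7)$ and $G_2$ structures

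A Killing-Yano tensor on $M$ pulls back to one on $M\times\mathbb R$, so it suffices to treat holonomy contained in $Spin(7)$. We use the standard decompositions of forms [19]. The metric is Ricci flat. The Cayley form $\Phi$, with a suitable sign, acts on $\Lambda^2=\mathfrak{spin}(7)\oplus\mathcal W$ with eigenvalues $1$ and $-3$, where $\dim\mathcal W=7$. In particular, summing over repeated indices,
$$\gamma_{kl}=\tfrac12\Phi_{ijkl}\gamma_{ij}=\Phi_{ijkl}\,\iota_j\beta_i. \tag{14}$$

#### 3.3.1 Rank at least three

We first show that the trace $t=\iota_k\beta_k$ vanishes, by a contraction similar to one in [12]. By (3) and Ricci flatness, $pt=R_{klrs}\varepsilon_l\varepsilon_s\iota_k\iota_r\sigma$. Apply $p\,\varepsilon_l\iota_k$ to (14). The left side gives $-p^2t$. By (3), the right side gives
$$\Phi_{ijkl}R_{irjk}\,\varepsilon_l\iota_r\sigma-2\Phi_{ijkl}R_{irjs}\,\varepsilon_l\varepsilon_s\iota_k\iota_r\sigma+\Phi_{ijkl}R_{ir}\wedge\varepsilon_l\iota_k\iota_j\iota_r\sigma.$$
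The first term vanishes by the Bianchi identity. The second is $-2pt$, because $\Phi_{ijkl}R_{irjs}=\frac12\Phi_{ijkl}R_{ijrs}=R_{klrs}$. For the third, wedge the invariance relation
$$R_{ri}\Phi_{ijkl}+R_{ji}\Phi_{rikl}+R_{ki}\Phi_{rjil}+R_{li}\Phi_{rjki}=0$$
with $\varepsilon_l\iota_k\iota_j\iota_r\sigma$. Its first three summands contribute equally, and the last contributes zero since $R_{li}\wedge e^l=0$. So the third term vanishes. We obtain $p(p-2)t=0$, hence $t=0$.

Next apply $\varepsilon_l$ to (14). On $\Lambda^2$, $\Phi$ acts as four times the projection onto $\mathfrak{spin}(7)$ minus three. Also $(e_i\wedge e_k)\cdot\beta_i=\varepsilon_kt-\beta_k$. Therefore
$$(p+3)\beta=-4\sum_a(X_a\otimes X_a)\beta\qquad\text{in }V\otimes\Lambda^{p+1}, \tag{15}$$
where $X_a$ is an orthonormal basis of $\mathfrak{spin}(7)$.

The operator $-\sum X_a\otimes X_a$ is the conformal weight operator of [6]. On a product of irreducible modules with highest weights $\mu,\lambda$, its largest eigenvalue is $\langle\mu,\lambda\rangle$, attained only on the summand of highest weight $\mu+\lambda$. Here the product is the Euclidean one and $\mu=(\frac12,\frac12,\frac12)$. The highest weights occurring in $\Lambda^q$, $q\ge4$, are:

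- $(1,1,1)$, only for $\Lambda^4_{35}$, with $4\langle\mu,\lambda\rangle=6$;
- $(\frac32,\frac12,\frac12)$, $(2,0,0)$, $(1,1,0)$, $(\frac12,\frac12,\frac12)$, $(1,0,0)$ and $0$, all with $4\langle\mu,\lambda\rangle\le5$.

So $\beta=0$ for $p\ge4$. For $p=3$, each $\beta_X$ lies in $\Lambda^4_{35}$, and $\beta$ lies in the module of highest weight $(\frac32,\frac32,\frac32)$.

In that case define $\zeta$ by $\langle\zeta,Y\rangle=\langle\sigma,\iota_Y\Phi\rangle$. The module just named does not occur in $\mathfrak{spin}(7)\otimes V$, so (2) gives $R(X,Y)\zeta=0$.

Where $\zeta\ne0$, (5) gives $\iota_\zeta\beta_X=0$. Since $\Lambda^4_{35}$ is an eigenspace of the Hodge star, $\beta_X=0$.

On an open set where $\zeta=0$, differentiation gives $\langle\iota_X\tau,\iota_Y\Phi\rangle=0$. So $\tau$ is orthogonal to $\mathfrak{gl}(8)\cdot\Phi\supset\Lambda^4_{35}$, and again $\beta=0$.

#### 3.3.2 Rank two

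Suppose $\beta\ne0$ on an open set. By section 2.4 we may assume $\sigma_\perp\ne0$ there. So the subspace $\mathcal W_0\subset\mathcal W$ annihilated by $\mathfrak k$ is non-zero. We identify $\mathfrak{spin}(7)$ with $\mathfrak{so}(\mathcal W)$ and argue according to $\dim\mathcal W_0$.

If $\dim\mathcal W_0\ge3$, then $\mathfrak k\subset\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, acting on $V=\mathbb H\oplus\mathbb H$. By Ricci flatness, a factor with $\beta^{(1)}\ne0$ has dimension four and $\mathfrak k_1=\mathfrak{sp}(1)$. Equation (13) applies with $\mathcal N=0$ and gives $C_\xi\in\mathcal Z\subset\mathbb R\oplus\mathfrak k_1$.

Elements of $\mathcal Z$ commute, because
$$\varphi(zz'X,Y,Z,\cdot)=\varphi(X,zY,z'Z,\cdot)=\varphi(z'zX,Y,Z,\cdot).$$
Also $\mathcal Z$ contains $1$, is stable under $\mathrm{ad}\,s$, and by (12) does not contain $s$. Hence $\mathcal Z=\mathbb R$, and $C_\xi=\langle H,\xi\rangle\,\mathrm{Id}$ for some $H\perp V_1$.

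The parallel spinor $\psi$ is annihilated by $\mathfrak k_1$, so $\mathrm{vol}_{V_1}\cdot\psi=\pm\psi$. Differentiating along $X\in V_1$ gives $(H\wedge\iota_X\mathrm{vol}_{V_1})\cdot\psi=0$. A non-zero real decomposable form acts invertibly on spinors, so $H=0$. Thus $V_1$ is parallel and the case is exceptional.

The next two subsections exclude the remaining dimensions.

#### 3.3.3 Curvature with values in $\mathfrak{sp}(2)$

Let $\dim\mathcal W_0=2$, so that $\mathfrak k\subset\mathfrak{sp}(2)$. We show that $\mathcal W_0$ is parallel.

Let $E\cong\mathbb C^4$ be the $(1,0)$ space of $I_1$, with its quaternionic structure $j$, and let $Q=\mathcal W_0^\perp\otimes\mathbb C\cong\Lambda^2_0E$. The elements $\varphi_{xy}=R(x,I_2y)\in S^2E=\mathfrak{so}(Q)$ are the contractions of the quartic $\varphi$, and $\overline{\varphi_{xy}}=\varphi_{jx,jy}$. Their span $\mathfrak r$ annihilates no non-zero vector of $Q$.

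We need the following observation.

**(F3)** For $x\ne0$, the $\varphi_{xy}$ with $y\in E$ cannot all lie in $E_1\cdot E_2$ for a splitting $E=E_1\oplus E_2$.

Indeed, a cubic with all contractions in $E_1\cdot E_2$ is zero. Then $\mathfrak k$ would annihilate $x$ and $jx$, so it would lie in an $\mathfrak{sp}(1)$ fixing a vector of $Q$. Subspaces contained in some $E_1\cdot E_2$ include $e\wedge Q$ for a real vector $e$, and the annihilator of a real 2-plane of $Q$.

For a section $\chi$ of $\mathcal W_0$, let $\eta_z\in Q$ be the component of $\nabla_z\chi$ orthogonal to $\mathcal W_0$, for $z\in E$. By (4), $\varphi_{xy}\eta_z$ is totally symmetric. Put $K=\ker\eta$, $G=\mathrm{Im}\,\eta$ and $r=\dim G$. Then $\varphi_{xy}$ annihilates $G$ if $x\in K$, and annihilates $\bar G$ if $x\in jK$. Applying (F1) to $\langle\varphi_{xy}\eta_z,\eta_w\rangle$ gives
$$\mathfrak r\,G\perp G. \tag{16}$$

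Suppose $r\ge3$, and take $0\ne w\in G\cap\bar G$. By (16), $\mathfrak rw\neq0$ is orthogonal to $G+\bar G$, so some real $e\ne0$ is orthogonal to $G$. If $r=4$, (16) gives $\mathfrak r\subset e\wedge Q$. If $r=3$ and $x\in K$, then $\varphi_{xy}\in\Lambda^2G^\perp\subset e\wedge Q$. Both contradict (F3).

Suppose $r=1$ or $2$. If $K+jK=E$, then $\mathfrak r$ annihilates $G\cap\bar G$, so $G\cap\bar G=0$. If $K\cap jK\neq0$, then (F3) gives $\dim(G+\bar G)\le1$. For $r=1$ both hypotheses hold, which is absurd. So $r=2$, $E=K\oplus jK$ and $G\cap\bar G=0$.

For $x\in K$ and $y\in jK$, $\varphi_{xy}$ now annihilates a 4-dimensional space, so it vanishes. Hence the $\varphi_{xy}$ with $x,y\in K$ lie in $S^2E'$, where $E'$ is the symplectic complement of $jK$. Their span $\mathfrak r_1$ annihilates $G$. It has dimension at least two, since otherwise $\varphi|_K$ is a fourth power and (F3) fails.

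If $E'$ is symplectic, $\mathfrak r_1$ annihilates only a line of $Q$, contrary to $r=2$. If $E'$ is Lagrangian, let $\ell$ span the null line $\Lambda^2E'$, and let $Q'=\{\ell,\bar\ell\}^\perp$. Then $\mathfrak r_1=\ell\wedge Y$ for a subspace $Y\subset Q'$. The condition $\mathfrak r_1G=0$ forces $\dim Y=2$ and $G=\mathrm{span}(\ell,w)$, where $w$ spans $Y^\perp\cap Q'$. By (16), $\bar{\mathfrak r}_1\ell=\bar Y$ is orthogonal to $w$. So $\bar w$ is proportional to $w$, contrary to $G\cap\bar G=0$.

Therefore $\eta=0$. The bundle $\mathcal W_0$ is parallel and flat, and its non-zero elements are multiples of complex structures. So the metric is locally Kähler. There is no 4-dimensional factor, since that would give $\dim\mathcal W_0\ge3$. Section 3.1 then gives $\beta=0$.

#### 3.3.4 Curvature with values in $\mathfrak{su}(4)$

Let $\mathcal W_0$ be spanned by the almost complex structure $I$, with $(1,0)$ space $U$. Then $\mathfrak k\subset\mathfrak{su}(4)$. *No complex 2-plane of $U$ is $\mathfrak k$-invariant*, since Ricci flatness would then give $\mathfrak k\subset\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ and $\dim\mathcal W_0\ge3$.

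The element $\sigma-\sigma_\perp\in\mathfrak{so}(\mathcal W)$ normalizes $\mathfrak k$, so it fixes $I$. Thus $\sigma$ commutes with $I$, and there is a unitary basis of $U$ with
$$\sigma u_a=i\lambda_au_a,\qquad \kappa:=\lambda_1+\lambda_2+\lambda_3+\lambda_4\ne0.$$
Call a pair of distinct indices $\{a,b\}$ *degenerate* if $\lambda_a+\lambda_b=0$.

Let $\nabla-\eta$ be the $SU(4)$ connection for which $\eta_X\in\mathfrak{spin}(7)$ is orthogonal to $\mathfrak{su}(4)$. This complement consists of $(2,0)+(0,2)$-forms whose two parts are related by the complex volume form. After fixing the phase of the basis,
$$N_{x,ab}:=\eta_{u_x}(u_a,u_b),\qquad S_x^{cd}:=\eta_{u_x}(\bar u_c,\bar u_d)=\tfrac12\sum_{a,b}\epsilon_{abcd}N_{x,ab}.$$
Regard $S$ as a map $U\to\Lambda^2U$. Equation (4) for $\chi=I$ gives
$$R(X,\bar Y)S(Z)=R(Z,\bar Y)S(X). \tag{17}$$
The form $\iota_X\tau-[\eta_X,\sigma]$ has type $(1,1)$, so
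$$\tau(u_x,u_a,u_b)=i(\lambda_a+\lambda_b)N_{x,ab},\qquad\tau(u_x,\bar u_c,\bar u_d)=-i(\lambda_c+\lambda_d)S_x^{cd}. \tag{18}$$

**The case $\tau^{3,0}\ne0$.** Write $\tau^{3,0}$ as the contraction of the complex volume form with a vector $v$. Choose $u_1$ along a non-zero component of $v$ in an eigenspace of $\sigma$. Then $\tau(u_2,u_3,u_4)\ne0$, so no pair in $\{2,3,4\}$ is degenerate.

Let $S'$ consist of the entries of $S$ with $\lambda_c+\lambda_d-\lambda_x=\lambda_1$. By (7), $S'$ also satisfies (17). Consider a non-zero entry, and let $\{a,b\}$ be complementary to $\{c,d\}$.

- If $\{a,b\}$ is not degenerate, (18) and the choice of $u_1$ force $\{c,d\}=\{x,1\}$.
- If $\{a,b\}$ is degenerate, then $1\in\{a,b\}$ and $\lambda_1+\lambda_x=\kappa$. This forces $x=1$, as otherwise the complement of $\{1,x\}$ would be degenerate.

Thus, for $X\perp u_1$,
$$S'(X)=DX\wedge u_1,\qquad S'(u_1)=w\in\Lambda^2u_1^\perp,\qquad Du_x=\frac{c_0\,u_x}{\lambda_2+\lambda_3+\lambda_4-\lambda_x},$$
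with a constant $c_0\ne0$. If $w\ne0$, then $\sigma w=i\kappa w$ and $\kappa=2\lambda_1$.

Reduce (17) modulo $u_1$ and apply (F2). This gives $R(X,\bar Y)u_1\in\mathbb Cu_1$ for $X\perp u_1$. Ricci flatness then gives $R(u_1,\bar Y,u_1,\bar u_1)=0$. By the Kähler symmetries, the only components of $R$ involving $u_1$ or $\bar u_1$ that can survive are
$$q(X,Z)=R(X,\bar u_1,Z,\bar u_1),\qquad X,Z\perp u_1,$$
and their conjugates. With $Z=u_1$, (17) reads
$$R(X,\bar Y)w=DX\wedge R(u_1,\bar Y)u_1.$$
If $w=0$, this gives $q=0$. If $w\ne0$, taking $Y=u_1$ shows that $q(X,\cdot)$ vanishes on the 2-plane of $w$. The line orthogonal to that plane in $u_1^\perp$ has eigenvalue $-i\lambda_1$. By (7), $q\ne0$ would require $\lambda_1=0$, contrary to $2\lambda_1=\kappa\neq0$.

So the curvature annihilates $u_1$, and (17) says that $D\in\mathcal J$ on $u_1^\perp$. There $\sigma$ is a polynomial in $D$, so (8) gives $\beta=0$.

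**The case $\tau^{3,0}=0$ on an open set.** By (18), $N_{x,ab}=0$ unless $\{a,b\}$ is degenerate, so $\tau(u_x,\bar u_c,\bar u_d)=-i\kappa S_x^{cd}$. By (6) the $(3,0)$ part of $\beta_{u_x}$ vanishes, and this part equals $(\eta_{u_x}\tau)^{3,0}$. Contracting it with the volume form gives $\sum N_{x,ae}\overline{N_{e,xa}}=0$. Hence
$$\sum|N_{x,ae}+N_{a,ex}+N_{e,xa}|^2=3\sum|N_{x,ae}|^2,$$
or equivalently
$$\sum_d\Big|\sum_cS_c^{cd}\Big|^2=\sum_x\sum_{c<d}|S_x^{cd}|^2. \tag{19}$$

We may assume that the eigenvalue multiplicities and the set of degenerate pairs are locally constant. Equation (1) then gives $\bar u_d(\lambda_c)=-\kappa S_c^{cd}$, with no summation.

Suppose $\{c,c'\}$ is degenerate and $S_c^{cd}\ne0$. Then $S_{c'}^{c'd}\ne0$ too, so $d\notin\{c,c'\}$. If $e$ is the fourth index, both $\{c',e\}$ and $\{c,e\}$ are degenerate. This makes $\lambda_c$ identically zero, a contradiction.

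So $S_c^{cd}\ne0$ requires $c$ to be *free*, meaning that it lies in no degenerate pair. Eigenvalues with non-free index are constant. As $\tau\ne0$, there is a degenerate pair. If two indices are free, say $3$ and $4$, only the entries $S_x^{34}$ can be non-zero. Hence each inner sum on the left of (19) has at most one non-zero term. So (19) forces $S_x^{cd}=0$ unless $x$ is free and belongs to $\{c,d\}$. In particular some index is free, and two possibilities remain.

If $3$ and $4$ are free, then $\tau\in\Lambda^3A$, where $A$ is the real 4-plane underlying $u_3,u_4$. So $\nabla_X\sigma$ preserves $A$. The spectra of $\sigma$ on $A$ and $A^\perp$ are disjoint, so $A$ is parallel. This gives an invariant complex 2-plane.

If only $4$ is free, then $S(X)=0$ for $X\perp u_4$, and $S(u_4)=u_4\wedge y$ with $0\ne y\perp u_4$. By (17), $R(X,\bar Y)$ preserves $\Pi=\mathrm{span}(u_4,y)$ for $X\perp u_4$. Hence $R(u_4,\bar Y)y=R(y,\bar Y)u_4\in\Pi$. Moreover $\lambda_4$ is non-constant while the other eigenvalues are constant, so (7) gives $R(u_4,\bar Y)u_4\in\mathbb Cu_4$ at a generic point. Thus $\Pi$ is invariant.

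Both possibilities were excluded at the start of this subsection. This completes the proof of (A).

### 3.4 Irreducible holonomy

Under the hypotheses of (B), Berger's classification, section 3.2 and (A) show that $\tau$ is parallel. Suppose $\tau\ne0$. Irreducibility gives $\langle\iota_X\tau,\iota_Y\tau\rangle=c\langle X,Y\rangle$ with a constant $c>0$. Define $\xi$ by
$$c\,\langle\xi,Y\rangle=\langle\sigma,\iota_Y\tau\rangle.$$
Equation (1) gives $\nabla_X\xi=X$, and therefore $\sigma-\iota_\xi\tau$ is parallel. Conversely, for any such $\xi$ and any parallel form $\tau$, the form $\iota_\xi\tau$ solves (1).

The function $|\xi|^2/2$ has Hessian $g$, and a complete manifold with such a function is Euclidean [20]. So $\tau=0$ in the complete case, and (B) is proved.

## 4 Sasakian, nearly Kähler and nearly parallel $G_2$ structures

With the usual normalization of the metric, the cone $dr^2+r^2g$ over these structures has holonomy in $U(\frac{n+1}2)$, $G_2$ and $Spin(7)$ respectively [21]. Given a solution of (1) on $M$, set
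$$\tilde\sigma=r^{p+1}\sigma,\qquad\tilde\tau=r^p\,dr\wedge\sigma+r^{p+1}\tau.$$
For $X$ tangent to $M$, the cone connection satisfies
$$\tilde\nabla_{\partial_r}\sigma=-\tfrac pr\sigma,\qquad\tilde\nabla_X\sigma=\nabla_X\sigma-\tfrac1r\,dr\wedge\iota_X\sigma.$$
Substitution shows that $(\tilde\sigma,\tilde\tau)$ solves (1) on the cone. The cone is not complete, which is why a local statement such as (A) is needed.

A cone is never exceptional. The field $\xi=r\partial_r$ satisfies $\tilde\nabla\xi=\mathrm{Id}$, so the curvature annihilates it. It would therefore be orthogonal to a hyperkähler 4-dimensional factor wherever that factor is not flat. But differentiating $\langle\xi,Y\rangle=0$ shows that a parallel distribution orthogonal to $\xi$ is zero.

By (A), $\tilde\tau$ is parallel, and $\sigma=\iota_{\partial_r}\tilde\tau|_{r=1}$. This proves (C). Conversely, each parallel form on the cone gives a solution on $M$ [11]. So *Killing-Yano tensors of rank $p\ge2$ on these manifolds correspond bijectively to parallel $(p+1)$-forms on the cone.*

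Suppose now that $M$ is complete, simply connected and not a round sphere. Its cone is then irreducible [22]. The invariant forms of the holonomy group give the following list, in which $\eta$ is the contact form, $\omega$ the nearly Kähler form and $\phi$ the $G_2$ form.

| $M$ | Cone holonomy | All solutions with $p\ge2$ are spanned by |
|---|---|---|
| Sasakian, not Einstein, $n=2m+1$ | $U(m+1)$ | $\eta\wedge(d\eta)^k$, $1\le k\le m$ |
| Sasaki-Einstein, $n=2m+1$ | $SU(m+1)$ | the same, and $\iota_{\partial_r}$ of the real and imaginary parts of the holomorphic volume form |
| 3-Sasakian, $n=4m+3$ | $Sp(m+1)$ | $\iota_{\partial_r}$ of products of at least two Kähler forms |
| Nearly Kähler, $n=6$ | $G_2$ | $\omega$, $*d\omega$, vol |
| Proper nearly parallel $G_2$ | $Spin(7)$ | $\phi$, vol |

Applying the fourth row to the universal cover, we conclude that *on a complete strict nearly Kähler 6-manifold of non-constant curvature, every Killing-Yano 2-form is a constant multiple of $\omega$.* This is the conjecture of [12]. The round sphere must be excluded, since its cone is flat.

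## 5 Discussion

For the geometries in the table, the tensors built from the structure forms are all the Killing-Yano tensors of rank at least two. A spinning particle on a complete non-round strict nearly Kähler 6-manifold therefore has exactly one exotic supersymmetry of the type considered in [1], and on a complete proper nearly parallel $G_2$ manifold it has none. By (B), the non-parallel Killing-Yano tensor of Taub-NUT has no analogue on a complete irreducible Einstein space of special holonomy in higher dimension.

The proofs use positivity of the metric and a reduced holonomy of either $M$ or its cone. They do not cover Lorentzian metrics, general half-flat structures, or nearly Kähler manifolds of dimension above six. The conformal Killing-Yano equation is also outside their scope. It has additional solutions, for instance on $\mathbb{CP}^m$ and $\mathbb{HP}^m$ [23], and a local classification for it would be a natural next step.
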